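\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\bK}{\breve K}
\newcommand{\sS}{\mathscr S}
\newcommand{\Ssp}{\mathscr S_K^{\rm sp}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\ff}{\mathfrak f}
\newcommand{\sfF}{\mathsf F}
\newcommand{\sfG}{\mathsf G}
\newcommand{\sfL}{\mathsf L}
\newcommand{\sfH}{\mathsf H}
\newcommand{\wW}{\widetilde W}
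\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GU}{GU}

\begin{document}

\title[A geometric mass formula for Hodge type]{An exact geometric mass formula for Shimura varieties of Hodge type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the superspecial points in the reduction of any Shimura variety of Hodge type, at any prime $p$ and for any parahoric level. The answer is an explicit sum over twisted involutions in the admissible set.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Fix a prime $p$, and put $k=\overline{\mathbb F}_p$, $O=W(k)$ and $L=O[1/p]$, with Frobenius $\sigma$. Let $(G,X)$ be a Shimura datum with a Hodge embedding $G\subset\GSp(V,\psi)$. Let $\Lambda\subset V$ be a lattice on which $\psi$ is integral, and perfect at $p$. Our only assumption is that the stabilizer $\bK^+$ of $\Lambda\otimes O$ in $G(L)$ is the stabilizer of a point of the extended building of $G_{\Qp}$. Let $\cG$ be the parahoric group scheme of this point, and put $\bK=\cG(O)\subset\bK^+$ and $K_p=\cG(\Zp)$. Every parahoric subgroup arises from some $(V,\Lambda)$; see \cite{DHKZ}. Perfectness at $p$ is no restriction, since Zarhin's construction $A\mapsto (A\times A^t)^4$ affects neither $\bK^+$ nor the property of being superspecial.

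Let $K=K_pK^p$, where $K^p\subset G(\A_f^p)$ is a neat open compact subgroup which preserves $\Lambda$ and is trivial modulo some $N\ge3$ prime to $p$. Choose a place above $p$ of the reflex field $E$. Let $\sS_K$ be the integral model at this place obtained by normalizing the Siegel moduli scheme in $\Sh_K(G,X)$. Each $x\in\sS_K(k)$ carries an abelian variety $A_x$. We want the cardinality of
\[
\Ssp:=\{x\in \sS_K(k)\mid A_x\text{ is a product of supersingular elliptic curves}\}.
\]

For the Siegel space it was found by Ekedahl \cite{Ek}, who used a computation of Hashimoto and Ibukiyama \cite{HI}. Yu \cite{Yu} extended their formula as follows.

\begin{thm}[Yu]\label{11}
Let $B$ be a totally indefinite quaternion algebra over a totally real field $F$ of degree $d$, and let $p$ be unramified in $B$. If the moduli space of $2dm$-dimensional principally polarized abelian $O_B$-varieties with level $N$ is non-empty, then it has
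\begin{equation}\label{eq:11}
C\cdot\prod_{v|p}\prod_{i=1}^m\bigl(p^{if_v}+(-1)^{if_v}\bigr)
\end{equation}
superspecial points. Here $f_v$ is the residue degree, and $C$ is an explicit multiple of $\prod_{i=1}^m\zeta_F(1-2i)$ which does not depend on $p$.
\end{thm}

Terakado, Xue and Yu \cite{TXY} corrected some local factors of $C$, and showed that these moduli spaces have superspecial points at every prime. There are analogues at good primes for unitary groups \cite{TY} and orthogonal groups \cite{Wa}. At bad primes the superspecial points have several different Dieudonn\'e modules. These were classified and counted for a paramodular threefold in \cite{Yu2}, and for Shimura curves in \cite{TXY2}, following Ribet. Xue and Yang \cite{XY} classify them for quaternionic multiplication in any dimension, under a condition on $p$ in $F$.

We give one formula for all $(G,X)$, all $p$ and all $\cG$. The group $G_{\Qp}$ need not be quasi-split or tamely ramified, and $p=2$ is allowed.

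Let $\wW=W_a\rtimes\Omega$ be the Iwahori--Weyl group of $G_L$. It is formed with a $\sigma$-stable apartment and a $\sigma$-stable alcove whose closure contains the facet $\ff$ of $\bK$. Let $\ell$ be its length function and $W_K\subset W_a$ the Weyl group of $\bK$. The Kottwitz map is a homomorphism $\kappa:G(L)\to\Omega$, where $\Omega$ is identified with the inertia coinvariants of $\pi_1(G)$. The group $G$ contains the scalars, and we put
\[
z:=\kappa(p),\qquad \Omega_\Lambda:=\kappa(\bK^+)\simeq \bK^+/\bK .
\]
Let $\mu$ be the class of the cocharacter which has weight $1$ on $V^{0,-1}$ and weight $0$ on $V^{-1,0}$. Let $\tau\in\Omega$ be its image, and let $\Adm(\mu)\subset W_a\tau$ be its admissible set. The Kottwitz--Rapoport strata of $\sS_K(k)$ are indexed by the set $\Adm_K$ of those $w\in\Adm(\mu)$ which have minimal length in $W_KwW_K$. Define
\[
\cI:=\{w\in\Adm_K\mid w\,\sigma(w)\in z\,\Omega_\Lambda\}.
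\]

Let $\sfG$ be the reductive quotient of $\cG_{\Fp}$. For $w\in\cI$, let $\sfL_w$ be the reductive quotient of $\bK\cap\dot w\bK\dot w^{-1}$, with Frobenius $\Int(\dot w)\circ\sigma$. It is an $\Fp$-form of the Levi subgroup of $\sfG_k$ with Weyl group $W_K\cap wW_Kw^{-1}$. Its order is read off from $\wW$ by (\ref{eq:51}). Finally put $n=\dim_\C X$ and
\[
c(K):=(-1)^n\,\frac{\chi(\Sh_K(\C))}{\chi(\check X)},
\]
where $\check X$ is the compact dual and $\chi$ is the Euler characteristic. This constant does not involve the integral model. It is a normalized covolume, known in terms of zeta and $L$-values \cite{Ha,Pr}.

\begin{thm}\label{12}
{\rm (1)} The set $\Ssp$ is non-empty if and only if $\tau\sigma(\tau)\in z\,\Omega_\Lambda$.

{\rm (2)} The stratum of $w\in\Adm_K$ meets $\Ssp$ if and only if $w\in\cI$. Its superspecial points then have isomorphic Dieudonn\'e modules with $\cG$-structure.

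{\rm (3)} We have
\begin{equation}\label{eq:12}
|\Ssp|=c(K)\sum_{w\in\cI}p^{\ell(w)}\,\frac{|\sfG(\Fp)|_{p'}}{|\sfL_w(\Fp)|_{p'}},
\end{equation}
and the term indexed by $w$ counts the superspecial points in the stratum of $w$.
\end{thm}

The sum simplifies when $\ff$ is a special vertex for $G_L$. Take $\ff$ as the origin of the apartment. Let $w_0$ be the longest element of $W_K$, and let $\theta=-w_0\sigma$ act on the apartment. The strata correspond to the dominant translations $t_\lambda$ with $\lambda\le\mu$. Let $W^\lambda$ be the set of minimal representatives of $W_K$ modulo the stabilizer $W_\lambda$ of $\lambda$. Put
\[
P(q):=\sum_{\lambda\le\mu,\ \theta\lambda=\lambda}\ \ \sum_{u\in W^\lambda,\ \theta u=u\theta}q^{\ell(t_\lambda)-\ell(u)},
\]
where $\theta\lambda=\lambda$ is an equality in the apartment. If $\theta=1$, this is the Poincar\'e polynomial of $\bK\Adm(\mu)\bK/\bK$, the special fibre of the local model.

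\begin{thm}\label{13}
If $\ff$ is a special vertex for $G_L$ and $\tau\sigma(\tau)\in z\,\Omega_\Lambda$, then
\[
|\Ssp|=\frac{\chi(\Sh_K(\C))}{\chi(\check X)}\,P(-p).
\]
\end{thm}

\begin{cor}\label{14}
Let $K_p$ be hyperspecial. Then $\Ssp$ is non-empty if and only if $\sigma$ restricts to complex conjugation on $E\subset L$. In that case Theorem~\ref{13} applies, and only $\lambda=\mu$ occurs in $P$.
\end{cor}

\begin{cor}\label{15}
Let $G=\GU(2m+1-s,s)$, $1\le s\le m$, be attached to an imaginary quadratic field in which $p$ ramifies, and let $K_p$ be a special parahoric subgroup. Then
\[
|\Ssp|=c(K)\sum_{i=0}^s p^{i(i+1)/2}\prod_{j=1}^i\frac{p^{2(m-j+1)}-1}{p^j-(-1)^j}.
\]
\end{cor}

The proof of Theorem~\ref{12} has four steps, as in \cite{Yu}. Section~\ref{sec:2} describes the supersingular points by an inner form of $G$. Section~\ref{sec:3} computes class numbers of this inner form by Hirzebruch proportionality. Section~\ref{sec:4} classifies the superspecial Dieudonn\'e modules, which leaves a local index, and Section~\ref{sec:5} evaluates that index. The main observation is that the Frobenius of a superspecial point interchanges two facets of the building. Two facets always lie in a common apartment, and this replaces the case-by-case construction of bases. The remaining statements are deduced in Section~\ref{sec:6}.

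Several of the tools have precedents. Proportionality was applied in characteristic $p$, at good primes, by van der Geer \cite{vdG} and by Wedhorn and Ziegler \cite{WZ}. Twisted involutions govern orbits on symmetric varieties \cite{Sp}, and Lusztig \cite{Lu} met the substitution $q\mapsto-q$ for involutions in affine Weyl groups. Our use of Lang's theorem resembles the treatment of fundamental alcoves in \cite{GHKR}.

\medskip
\noindent{\bf Notation.} We write $a_{p'}$ for the prime-to-$p$ part of an integer $a$, and $l$ for a prime other than $p$. Facets and apartments are taken in the reduced building of $G_L$. The chosen apartment belongs to a maximal $L$-split torus $S$ defined over $\Qp$, and $\dot w\in G(L)$ is a lift of $w\in\wW$. For $b\in G(L)$, $J_b$ is its $\sigma$-centralizer. If $b$ is basic, then $J_b\otimes L=G_L$ with Frobenius $\Int(b)\circ\sigma$. We embed $E$ in $\overline L$ by the chosen place, and fix an $E$-embedding $\overline L\subset\C$.

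\section{The supersingular locus}\label{sec:2}

Choose tensors $s_\alpha$ on $V$ whose pointwise stabilizer is $G$. Let $x\in\sS_K(k)$, and let $(N_x,\sfF)$ be the rational covariant Dieudonn\'e module of $A_x$. The $s_\alpha$ induce tensors on each $V_l(A_x)$ and on $N_x$. For every lift of $x$ to characteristic zero, the comparison isomorphisms match them with the Betti tensors of the lift \cite[\S1.3]{KMS}. Let $M_x\subset N_x$ be the preimage under $\sfF$ of the Dieudonn\'e module; this is the normalization used for shtukas. By Oort's criterion \cite{Oo},
\begin{equation}\label{eq:21}
x\in\Ssp\iff \sfF^2M_x=pM_x .
\end{equation}

For $x,y\in\sS_K(k)$, let $Q(x,y)$ be the $\Q$-scheme whose $R$-points are the invertible elements of $\Hom(A_x,A_y)\otimes R$ which preserve the tensors in all these realizations. Put $I_x=Q(x,x)$. Then $Q(x,y)$ is empty or an $I_x$-torsor. The Rosati involution is positive, so $I_x(\R)$ is compact modulo scalars. We call $x$ and $y$ \emph{isogenous} if $Q(x,y)(\Q)\ne\emptyset$.

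We use the following known results.

\begin{thm}\label{21}
Let $x\in\sS_K(k)$.

{\rm (1)} The point $x$ determines a $\bK$-orbit of tensor-preserving isomorphisms $\Lambda\otimes O\simeq M_x$. Under any of them $\sfF=b\sigma$ with $b\in\bK\Adm(\mu)\bK$. Thus $b=b_x$ is defined up to $\sigma$-conjugation by $\bK$. Its double coset defines the stratum of $x$.

{\rm (2)} Let $X(\mu,b)=\{g\in G(L)/\bK\mid g^{-1}b\sigma(g)\in\bK\Adm(\mu)\bK\}$. There is a bijection from
\[
I_x(\Q)\backslash\bigl(X(\mu,b)\times G(\A_f^p)/K^p\bigr)
\]
onto the set of points isogenous to $x$. The image $y$ of $(g,g^p)$ has $b_y=g^{-1}b\sigma(g)$.

{\rm (3)} Let a filtration of $N_x\otimes\overline L$ be weakly admissible and split by a cocharacter of $G$ in the class $\mu$. Then it corresponds, under an isogeny from $x$ to some $x'$, to the Hodge filtration of a lift of $x'$ over a finite extension of $O$.

{\rm (4)} If $A_x$ is supersingular, the realizations give isomorphisms $I_x\otimes\A_f^p\simeq G\otimes\A_f^p$ and $I_x\otimes\Qp\simeq J_b$.
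\end{thm}

Part (1) comes from the $\cG$-shtuka on $\sS_K$, and (2) is the Rapoport--Zink uniformization of an isogeny class. For $\bK=\bK^+$ they are due to Pappas--Rapoport \cite{PR} and Gleason--Lim--Xu \cite{GLX}; see also \cite[Theorem VII]{Ig1}. The general case is in \cite{DHKZ}. These papers normalize $(b,\mu)$ differently, by a scalar. Part (3) is the generic fibre of the same uniformization. Indeed, by the Colmez--Fontaine theorem, the image of the period map of the local Shimura variety contains all weakly admissible classical points; see \cite{CFS}. Part (4) is Tate's theorem with tensors \cite[Theorem 6]{KMS}, since a power of the Frobenius endomorphism of $A_x$ is a scalar.

We must show that the supersingular points form one isogeny class. For basic loci such a statement is proved under restrictions on $G$ and $p$ in \cite[Proposition 5.2.2]{HZZ}; see also \cite{SW} and the discussion in \cite[\S1.3]{Ig2}. Since we allow every $G$ and every $p$, we give a proof. The method, lifting and twisting special points, is that of Kisin \cite{Ki}.

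\begin{lemma}\label{22}
There is a point $x\in\sS_K(k)$ with $b_x$ basic.
\end{lemma}

\begin{proof}
The group $G_{\Qp}$ has an elliptic maximal torus \cite[Theorem 6.21]{PlR}. Approximate regular elements of $\Lie G$ at $p$ and $\infty$ by a rational one. This gives a maximal torus $T\subset G$, elliptic at $p$, through which some $h\in X$ factors. The abelian variety at the special point $[h,1]$ has potentially good reduction. As $\sS_K$ is finite over the Siegel scheme, this point reduces to some $x\in\sS_K(k)$.

The action of $T$ on $N_x$ makes $T_{\Qp}$ a maximal torus of $J_{b_x}$, and the resulting map $T_L\to G_L$ is conjugate over $\C$ to the inclusion. The Newton cocharacter of $b_x$ is central in $J_{b_x}$ and is defined over $\Qp$. So it factors through the maximal split subtorus of $T_{\Qp}$, which is central in $G$.
\end{proof}

\begin{lemma}\label{23}
Let $A_x$ be supersingular. Let $T\subset I_x$ be a maximal torus which is elliptic at $p$, and let $\mu_T$ be a cocharacter of $T_{\overline L}\subset J_{b_x}\otimes\overline L=G_{\overline L}$ in the class $\mu$. After replacing $x$ by an isogenous point, there is a lift $\tilde x$ of $x$ to which the action of $T$ lifts. The action on $H_1(A_{\tilde x}(\C),\Q)=V$ is an embedding $i:T\to G$, and the Hodge decomposition is given by $i\circ\mu_T$.
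\end{lemma}

\begin{proof}
Filter $N_x\otimes\overline L$ by $\mu_T$, and let $\nu$ be the Newton cocharacter of $b_x$. Let $N'\subset N_x$ be a $T$-stable sub-isocrystal. Then $T$ acts on $\det N'$ by a character $\eta$ defined over $\Qp$. The Hodge and Newton numbers of $N'$ are $\langle\eta,\mu_T\rangle$ and $\langle\eta,\nu\rangle$. Since $T$ is elliptic, a multiple of $\eta$ comes from a character of $G_{\Qp}$. Such a character has the same pairing with $\mu$ and $\nu$, because $\kappa(b_x)=\tau$. So the two numbers agree. The steps of the Harder--Narasimhan filtration are $T$-stable, and hence $N_x$ is weakly admissible.

Theorem~\ref{21}(3) now gives $\tilde x$. The algebra generated by $T(\Q)$ preserves the Hodge filtration, so it acts on $A_{\tilde x}$ up to isogeny \cite[Theorem 3.15]{BO}. The torus $T$ fixes the crystalline tensors, hence the Betti tensors, and we get $i$. The Hodge cocharacter commutes with the maximal torus $i(T)$, so it factors through $i(T)$. It defines the same filtration as $i\circ\mu_T$, and therefore equals it.
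\end{proof}

\begin{prop}\label{24}
If $A_x$ is supersingular, then $I_x$ is an inner form of $G$. If $A_y$ is also supersingular, then $x$ and $y$ are isogenous.
\end{prop}

\begin{proof}
A pair $(T,\mu_T)$ as in Lemma~\ref{23} exists by approximation at $p$. Apply that lemma. Each isomorphism of $I_x$ with $G$ given by Theorem~\ref{21}(4), over $\Q_l$ or over $L$, restricts on $T$ to a conjugate of $i$. Hence $i$ identifies the root data of $(I_x,T)$ and $(G,i(T))$, and it extends to an isomorphism $\xi_x:I_x\to G$ over $\overline\Q$. An automorphism which fixes a maximal torus pointwise is inner. So $\xi_x$ is an inner twisting, and it agrees with the isomorphisms of Theorem~\ref{21}(4) up to inner automorphisms.

The class of $\xi_x$ in $H^1(\Q,G^{\rm ad})$ is trivial at each $l$, and is the class of the compact form at $\infty$. At $p$ it is determined by the $\sigma$-conjugacy class of $b_x$, which is the unique basic class with the Kottwitz invariant of $\mu$ \cite{Ko1}. The same holds for $y$. By the Hasse principle for adjoint groups \cite[Theorem 6.22]{PlR}, there is a $\Q$-isomorphism $\iota:I_x\to I_y$ such that $\xi_y\iota\xi_x^{-1}$ is inner.

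Apply Lemma~\ref{23} to $y$ and $(\iota T,\iota\mu_T)$. We get a lift $\tilde y$ and an embedding $i':T\to G$ which is conjugate to $i$ over $\C$. So
\[
Q_T:=\{g\in G\mid \Int(g)\circ i=i'\}
\]
is a $T$-torsor over $\Q$. Both Hodge structures are given by $\mu_T$, so every rational $T$-linear map $(V,i)\to(V,i')$ lies in $\Hom(A_{\tilde x},A_{\tilde y})\otimes\Q$. Reduction then gives a $T$-equivariant morphism $Q_T\to Q(x,y)$. Thus $Q(x,y)$ is the $I_x$-torsor induced from $Q_T$.

This torsor is trivial at every place. By Theorem~\ref{21}(4), over $\Q_l$ it is the scheme of tensor-preserving isomorphisms $V_l(A_x)\to V_l(A_y)$, and the level structures give a point. Over $\Qp$ it is the scheme of tensor-preserving isomorphisms of isocrystals $N_x\to N_y$. This has a point because $b_x$ and $b_y$ are $\sigma$-conjugate. Over $\R$, we may conjugate so that the two Hodge structures are the same $h\in X$. Then $i$ and $i'$ map to the centralizer $C_h$ of $h$ and are conjugate under $C_h(\C)$. Since $C_h(\R)$ is compact modulo scalars, its maximal tori are conjugate and its Weyl group has real representatives. So $Q_T(\R)\neq\emptyset$.

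The root data agree, so Borovoi's groups $H^1_{\rm ab}(\Q,I_x)$ and $H^1_{\rm ab}(\Q,G)$ are both $H^1(\Q,[T^{\rm sc}\to T])$, compatibly with the maps from $H^1(\Q,T)$. The class of $Q_T$ dies in $H^1(\Q,G)$ because $Q_T\subset G$. So $Q(x,y)$ has trivial image in $H^1_{\rm ab}(\Q,I_x)$. The map to $H^1_{\rm ab}$ is injective on everywhere locally trivial classes \cite[Theorem 5.13]{Bo}. Hence $Q(x,y)$ has a rational point.
\end{proof}

\section{An arithmetic mass formula}\label{sec:3}

Fix a non-zero invariant form $\omega$ of top degree on $G$. It transfers to each inner form of $G$, global or local, and $\vol$ refers to the resulting local measures. Any automorphism of a connected reductive group multiplies such a form by $\pm1$, so all isomorphisms below preserve these measures.

\begin{prop}\label{31}
Let $A_x$ be supersingular, put $I=I_x$, and let $U\subset I(\Qp)$ be an open compact subgroup. Then
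\[
|I(\Q)\backslash I(\A_f)/UK^p|=c(K)\,\frac{\vol(K_p)}{\vol(U)}.
\]
\end{prop}

\begin{proof}
Call the left side $H$. Choose $h\in X$, with centralizer $C_h$. The group $I_\R$ is the twist of $G_\R$ by $h(\sqrt{-1})$. So it contains $C_h$, and
\[
X=G(\R)/C_h(\R),\qquad \check X=I(\R)/C_h(\R).
\]
Give the compact group $C_h(\R)/\R_{>0}$ volume one. This defines quotient measures on $X$ and $\check X$. The scalars form the maximal split central torus of both $G$ and $I$, and the two Tamagawa measures have the same normalizing factors, which we absorb into $\vol(K^p)$. Since $K^p$ is neat, no stabilizers occur. The Tamagawa numbers of $G$ and $I$ are therefore
\[
\vol(\Sh_K(\C))\vol(K_p)\vol(K^p)\quad\text{and}\quad H\vol(\check X)\vol(U)\vol(K^p).
\]
They are equal, since $I$ is an inner form of $G$ \cite{Ko2}.

The tangent spaces of $X$ and $\check X$ at $h$ are real forms $\mathfrak p$ and $\sqrt{-1}\,\mathfrak p$ of one complex space. The two measures come from the same form on that space, so they correspond under multiplication by $\sqrt{-1}$. Under this map the curvature changes sign, and the Euler measures correspond up to the factor $(-1)^n$; this is Hirzebruch's proportionality principle. The Gauss--Bonnet formula holds on $\check X$, and by Harder \cite{Ha} also on $\Sh_K(\C)$. Hence $\vol(\Sh_K(\C))/\vol(\check X)=c(K)$.
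\end{proof}

\section{Superspecial Dieudonn\'e modules}\label{sec:4}

By (\ref{eq:21}), a point $x$ is superspecial if and only if $b_x$ lies in
\[
\mathcal B:=\{b\in G(L)\mid b\,\sigma(b)\in p\bK^+\}.
\]
This set is stable under $\sigma$-conjugation by $\bK$. Recall from \cite{HR} that $\bK$ is the fixer of $\ff$ in $\ker\kappa$, and that $\bK\backslash G(L)/\bK=W_K\backslash\wW/W_K$. Moreover $\bK=\bK^+\cap\ker\kappa$, and $\bK^+$ is the union of the cosets $\bK\dot\epsilon$ for $\epsilon\in\Omega_\Lambda$. Each such $\epsilon$ has length zero, preserves $\ff$, and normalizes $\bK$ and $W_K$.

\subsection{}\label{sec:41}
Call $y\in\wW$ \emph{involutive} if $y\sigma(y)\in z\,\Omega_\Lambda$. Then $\dot y\in\mathcal B$. So $\dot y\sigma$ has the single slope $1/2$ on $V\otimes L$, and $\dot y$ is basic. Put
\[
\sigma_y=\Int(\dot y)\circ\sigma,\qquad H_y=\bK\cap\dot y\bK\dot y^{-1}.
\]
The group $H_y$ is the fixer in $\ker\kappa$ of the bounded subset $\ff\cup y\ff$ of the apartment. By \cite[\S4.6]{BT} it is the group of $O$-points of a smooth affine model of $G_L$ with connected special fibre. The reductive quotient of that fibre has a maximal torus with cocharacter group $X_*(S)$, and its Weyl group is $W_K\cap yW_Ky^{-1}$.

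The map $y\sigma$ interchanges $\ff$ and $y\ff$. So $\sigma_y$ preserves $H_y$, and the model descends to a model $\cH_y$ of $J_{\dot y}$ over $\Zp$. Let $\sfL_y$ be the reductive quotient of $\cH_y\otimes\Fp$. An element of $\bK$ fixed by $\sigma_y$ also lies in $\sigma_y(\bK)=\dot y\bK\dot y^{-1}$. Hence
\begin{equation}\label{eq:41}
U_y:=J_{\dot y}(\Qp)\cap\bK=\cH_y(\Zp).
\end{equation}

\begin{thm}\label{41}
Let $w$ have minimal length in $W_KwW_K$. Then $\mathcal B\cap\bK\dot w\bK$ is non-empty if and only if $w$ is involutive. In that case it is the $\bK$-$\sigma$-conjugacy class of $\dot w$.
\end{thm}

\begin{proof}
If $w$ is involutive, then $\dot w\in\mathcal B$. Conversely, let $b\in\mathcal B\cap\bK\dot w\bK$, say $b\sigma(b)\in p\bK\dot\epsilon$ with $\epsilon\in\Omega_\Lambda$. Then $\sigma(b)\in\bK\dot w^{-1}p\dot\epsilon\bK$, so $\sigma(w)$ and $w^{-1}z\epsilon$ lie in the same double coset of $W_K$. The map $\sigma$, inversion, and right multiplication by $z\epsilon$ all preserve lengths and permute the double cosets. So both elements have minimal length in that double coset, and they are equal. Thus $w$ is involutive.

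After $\sigma$-conjugating by $\bK$, we may write $b=\dot wa$ with $a\in\bK$. Put $h=\dot wa\dot w^{-1}$. Then
\[
b\,\sigma(b)=h\cdot\dot w\sigma(\dot w)\cdot\sigma(a).
\]
Both $b\sigma(b)$ and $\dot w\sigma(\dot w)$ lie in $p\bK^+$, so $h\in\bK^+$. As $\kappa(h)$ is trivial, $h\in\bK$, and hence $h\in H_w$. Lang's theorem for the smooth connected group scheme $\cH_w$ gives $g\in H_w$ with $h=g^{-1}\sigma_w(g)$. Then $b=h\dot w=g^{-1}\dot w\sigma(g)$.
\end{proof}

\subsection{}\label{sec:42}
For $w\in\Adm_K$, let $\sS^{\rm sp}_{K,w}$ be the set of superspecial points in the stratum of $w$. By Theorem~\ref{41} it is empty unless $w\in\cI$.

Let $w\in\cI$, and let $y$ be any involutive element of $W_KwW_K$. By Theorem~\ref{41}, $\sS^{\rm sp}_{K,w}$ is the set of points whose invariant is $\bK$-$\sigma$-conjugate to $\dot y$. Take $x$ as in Lemma~\ref{22}. The elements $b_x$ and $\dot y$ are basic and have the same Kottwitz invariant, so they are $\sigma$-conjugate in $G(L)$. In particular $A_x$ is supersingular. By Proposition~\ref{24}, the isogeny class of $x$ contains $\Ssp$.

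Apply Theorem~\ref{21}(2), identifying $X(\mu,b_x)$ with $X(\mu,\dot y)$. The cosets $g\bK$ for which $g^{-1}\dot y\sigma(g)$ is $\bK$-$\sigma$-conjugate to $\dot y$ form the set $J_{\dot y}(\Qp)\bK/\bK=J_{\dot y}(\Qp)/U_y$. With Theorem~\ref{21}(4) this gives
\[
\sS^{\rm sp}_{K,w}\simeq I_x(\Q)\backslash I_x(\A_f)/U_yK^p .
\]
In particular $\sS^{\rm sp}_{K,w}$ is non-empty, and Proposition~\ref{31} yields
\begin{equation}\label{eq:42}
|\sS^{\rm sp}_{K,w}|=c(K)\,\vol(K_p)/\vol(U_y).
\end{equation}

This proves Theorem~\ref{12}(2). If $w\in\cI$, projection to $\Omega$ shows that $\tau\sigma(\tau)\in z\,\Omega_\Lambda$. Conversely this condition says that $\tau\in\cI$. So Theorem~\ref{12}(1) follows too.

\section{The local index $\vol(K_p)/\vol(U_y)$}\label{sec:5}

For a connected reductive group $\sfH$ over $\Fp$, put $v(\sfH)=p^{-\dim\sfH}|\sfH(\Fp)|$. Let $W_\sfH$ be the Weyl group of a rational maximal torus, and let $\phi$ be the automorphism of finite order induced by Frobenius on its cocharacters. Steinberg's order formula \cite[\S11]{St}, combined with Molien's formula, reads
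\begin{equation}\label{eq:51}
v(\sfH)^{-1}=\frac1{|W_\sfH|}\sum_{u\in W_\sfH}\det(1-p^{-1}u\phi)^{-1}.
\end{equation}
For $\sfG$ the pair $(W_\sfH,\phi)$ is $(W_K,\sigma)$. For $\sfL_y$ it is $(W_K\cap yW_Ky^{-1},y\sigma)$. Both act on $X_*(S)$ through their linear parts.

\begin{prop}\label{51}
Let $y$ be involutive, and put $d(y)=\dim\bK\dot y\bK/\bK$. Then
\[
\vol(K_p)/\vol(U_y)=p^{d(y)}\,v(\sfG)/v(\sfL_y).
\]
\end{prop}

\begin{proof}
The ratio does not change if we scale $\omega$ so that it generates the invariant top forms on $\cG$. A connected unipotent group of dimension $e$ over $\Fp$ has $p^e$ points. So
\[
\vol(K_p)=p^{-\dim G}|\cG(\Fp)|=v(\sfG).
\]
Since $H_y\subset\bK$, the identity of $G_L$ extends to a morphism $\cH_{y,O}\to\cG_O$ \cite[\S1.7]{BT}. Let $\delta$ be the length of $\Lie\cG_O/\Lie\cH_{y,O}$. Then $p^{-\delta}\omega$ generates the invariant top forms on $\cH_y$. By (\ref{eq:41}), $\vol(U_y)=p^{-\delta}v(\sfL_y)$.

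It remains to prove that $\delta=d(y)$. Let $\bK(m)$ and $H(m)$ be the kernels of reduction modulo $p^m$ on $\cG(O)$ and $\cH_y(O)$. Choose finitely many generators of the augmentation ideal of $\cH_{y,O}$ which generate its coordinate ring. Some power $p^a$ carries them into the augmentation ideal of $\cG_O$. Thus
\[
\bK(m+a)\subset H(m)\subset\bK(m)\qquad(m\ge1).
\]
We have $\bK(m)/\bK(2m)=\Lie\cG_O/p^m$, and likewise for $\cH_y$, compatibly with the morphism above. So for large $m$,
\[
\bK(m)/H(m)=\Lie\cG_O/\Lie\cH_{y,O}.
\]
Regard these quotients as varieties over $k$ by the Greenberg transform. The last one has dimension $\delta$. By smoothness, $\bK/\bK(m)$ and $H_y/H(m)$ both have dimension $m\dim G$. Computing $\dim\bK/H(m)$ in two ways gives $\delta=\dim\bK/H_y=d(y)$.
\end{proof}

Now take $y=w\in\cI$. Write $N(\sfH)$ for the number of positive roots of $\sfH$. Since $w$ is minimal in its double coset, $W_w:=W_K\cap wW_Kw^{-1}$ is a standard parabolic subgroup of $W_K$. The minimal representatives of $W_KwW_K/W_K$ are the elements $uw$ with $u\in W_K$ minimal in $uW_w$, and $\ell(uw)=\ell(u)+\ell(w)$. These lengths are the dimensions of the Iwahori orbits in $\bK\dot w\bK/\bK$. Therefore
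\[
d(w)=\ell(w)+N(\sfG)-N(\sfL_w).
\]
For both $\sfH=\sfG$ and $\sfH=\sfL_w$ we have $v(\sfH)=p^{-N(\sfH)-\dim S}|\sfH(\Fp)|_{p'}$. Proposition~\ref{51} now gives
\[
\vol(K_p)/\vol(U_w)=p^{\ell(w)}\,|\sfG(\Fp)|_{p'}/|\sfL_w(\Fp)|_{p'}.
\]
Together with (\ref{eq:42}), this finishes the proof of Theorem~\ref{12}. \qed

\begin{remark}
Formula (\ref{eq:12}) also holds when $K_p$ is replaced by the full stabilizer of $\Lambda\otimes\Zp$. The change of level is finite \'etale \cite{DHKZ}, so it divides $|\Ssp|$ and $c(K)$ by the same degree. For a group $K^p$ which is not neat, passing to a neat normal subgroup gives the same formula for the mass $\sum_x|{\rm Aut}(x)|^{-1}$ on the quotient stack, with the orbifold Euler characteristic in $c(K)$. We make no claim about levels at $p$ which contain no Iwahori subgroup.
\end{remark}

\section{Special vertices and examples}\label{sec:6}

\begin{proof}[Proof of Theorem~\ref{13}]
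Let $\lambda\le\mu$ be dominant. Suppose $W_Kt_\lambda W_K$ contains some $w\in\cI$. Then $\sigma(w)\ff=w^{-1}\ff$. So $\sigma\lambda$ and $-\lambda$ are $W_K$-conjugate in the apartment, which means that $\theta\lambda=\lambda$.

Conversely, suppose $\theta\lambda=\lambda$, and put $y=t_\lambda w_0$. Then $y\sigma(y)=t_{\lambda+w_0\sigma\lambda}$ acts trivially on the apartment. It therefore lies in $\Omega$ and equals $\tau\sigma(\tau)$. So $y$ is involutive. By Theorem~\ref{41}, the minimal element of its double coset lies in $\cI$. By (\ref{eq:42}) and Proposition~\ref{51}, this stratum has
\[
c(K)\,p^{\ell(t_\lambda)}\,v(\sfG)/v(\sfL_y)
\]
superspecial points.

We evaluate the ratio by (\ref{eq:51}). The central part of $X_*(S)_\R$ contributes the same factor to $v(\sfG)$ and $v(\sfL_y)$. On the apartment, the two sums run over the cosets $W_K\sigma=W_K(-\theta)$ and $W_\lambda w_0\sigma=W_\lambda(-\theta)$. The map $\theta$ preserves the dominant chamber. So for $W'=W_K$ and $W'=W_\lambda$, Steinberg's identity \cite[Theorem 2.1]{St} gives
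\[
\frac1{|W'|}\sum_{u\in W'}\frac1{\det(1-qu\theta)}\ \cdot\sum_{u\in W',\ \theta u=u\theta}q^{\ell(u)}=\frac1{\det(1-q\theta)} .
\]
The decomposition $W_K=W^\lambda W_\lambda$ is compatible with $\theta$ and with lengths. Taking $q=-1/p$, we find
\[
v(\sfG)/v(\sfL_y)=\sum_{u\in W^\lambda,\ \theta u=u\theta}(-p)^{-\ell(u)}.
\]
Finally $t_{\lambda-\mu}$ is a translation in $W_a$, so its length is even. Hence $\ell(t_\lambda)\equiv\ell(t_\mu)=n \pmod 2$. Summing over $\lambda$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{14}]
Here $\Omega=\pi_1(G)$ and $\Omega_\Lambda=1$. The product of $\mu$ and its complex conjugate $\mu^c$ is the scalar cocharacter. So Theorem~\ref{12}(1) asks that $\sigma\mu$ and $\mu^c$ have the same image in $\pi_1(G)$. Both are minuscule, so this means that they are conjugate. By the definition of $E$, this holds exactly when $\sigma$ and complex conjugation agree on $E$. There is no dominant $\lambda<\mu$, again because $\mu$ is minuscule.
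\end{proof}

\begin{proof}[Proof of Corollary~\ref{15}]
The similitude character identifies $\Omega$ with $\Z$, with $\tau=1$ and $z=2$. So the condition of Theorem~\ref{12}(1) holds. The group $W_K$ has type $B_m$, $w_0=-1$, and $\sigma$ acts trivially on the apartment. Thus $\theta=1$.

The dominant $\lambda\le\mu$ are $\lambda_i=(1^i,0^{m-i})$ for $0\le i\le s$, and $\ell(t_{\lambda_i})=i(2m+1-i)$. See \cite[\S2.4]{PR3}; this computation uses only the Galois action on the root datum, so it also holds for $p=2$. The stabilizer of $\lambda_i$ has type $A_{i-1}\times B_{m-i}$, whence
\[
\sum_{u\in W^{\lambda_i}}(-p)^{-\ell(u)}=\prod_{j=1}^i\frac{1-p^{-2(m-j+1)}}{1-(-p)^{-j}}.
\]
Multiply by $p^{i(2m+1-i)}$ and sum over $i$.
\end{proof}

\begin{remark}
In the setting of Theorem~\ref{11}, $\check X$ is a product of $d$ Lagrangian Grassmannians, and $\theta=\sigma$ permutes them in cycles of lengths $f_v$. So $P(q)=\prod_{v|p}\prod_{i=1}^m(1+q^{if_v})$, and $|P(-p)|$ is the product in (\ref{eq:11}).
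\end{remark}

\begin{remark}
Here are two levels which are not special. Let $G=\GSp_4$, with simple reflections $s_0,s_1,s_2$, where $\tau$ interchanges $s_0$ and $s_2$. Let $c_0$ be the value of $c(K)$ at hyperspecial level.

At paramodular level, $W_K=\langle s_0,s_2\rangle$, $c(K)=(p^2+1)c_0$ and $\cI=\{\tau,s_1\tau\}$. The two terms of (\ref{eq:12}) are $c_0(p^2-1)$ and $c_0\,p(p-1)^2(p^2+1)$. The first agrees with the number of singular points of the supersingular locus found in \cite{Yu2}.

At Iwahori level, $c(K)=(p+1)^2(p^2+1)c_0$ and $\cI=\{\tau,s_1\tau,s_0s_2\tau\}$. Hence
\[
|\Ssp|=c(K)\Bigl((1+p^2)\frac{p-1}{p+1}+p\,\frac{(p-1)^2}{(p+1)^2}\Bigr)=c_0(p-1)(p^2+1)(p^3+2p^2+1).
\]
\end{remark}

\end{document}
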